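\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Jj{{\mathcal J}}
\def\Ll{{\mathcal L}}
\def\Tt{{\mathcal T}}
\def\aal{{\boldsymbol\alpha}}
\def\cc{{\boldsymbol c}}
\def\nn{{\boldsymbol n}}
\def\ord{\operatorname{ord}}
\let\epsilon=\varepsilon

\title{Cyclic multiple planes with a large superabundance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The irregularity of a cyclic multiple plane is a sum of superabundances indexed by jumping numbers of the branch curve. For the jumping numbers whose denominator exceeds an absolute constant, we show that a superabundance is at most $2$ unless it is entirely produced by irrational pencils. For irreducible branch curves the exceptions are determined: they are the pull-backs of one explicit family. No assumption is made on the degree, the singularities or the position of the line at infinity.
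\end{abstract}

\section*{Introduction}

Consider a reduced curve $B\subset\PP^2$ of degree $b$, a line $H_\infty$ that is not a component of $B$, and an equation $f(x,y)=0$ of $B$ in $\AA^2=\PP^2\setminus H_\infty$. We write $S_n$ for a desingularization of the $n$-cyclic multiple plane $z^n=f(x,y)$. Zariski \cite{Za} computed $q(S_n)$ for irreducible curves with nodes and cusps. For arbitrary singularities the answer involves the multiplier ideals $\Jj(\xi B)$.

\begin{thm*}[Naie \cite{Na}]
If $H_\infty$ is transverse to $B$, then
\[
 q(S_n)=\sum_\xi h^1(\PP^2,\Jj(\xi B)(\xi b-3)),
\]
where $\xi$ runs over the jumping numbers of $B$ in $(0,1)\cap\frac1{\gcd(b,n)}\ZZ$.
\end{thm*}

This formula does not say how large a term can be, nor which curves produce a large one. To discuss these questions, let $H_d\subset H^1(S_d,\QQ)$ be the part on which the covering group acts by primitive $d$th roots of unity, and let $k_d$ be its dimension over the $d$th cyclotomic field. For any position of $H_\infty$,
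\begin{equation}\label{eq:q}
 q(S_n)=\frac12\sum_{d\mid n,\ d>1}\varphi(d)\,k_d .
\end{equation}
In the transverse case, if $\xi$ has denominator $d$, the terms attached to $\xi$ and $1-\xi$ add up to $k_d$. This is also the multiplicity of the primitive $d$th roots of unity in the Alexander polynomial of $B$.

\begin{thm*}[\ref{th:main} and \ref{th:irr}]
There is an absolute constant $d_0$ such that, for all $B$, $H_\infty$ and $d\geq d_0$, one has $k_d\leq2$ except in the following cases:
\begin{itemize}
\item[\rm(i)] $H_d$ is pulled back from a cyclic covering of $\PP^1$ with $k_d+2$ branch points;
\item[\rm(ii)] $k_d=3$, and $H_d$ is spanned by pull-backs from three cyclic coverings of $\PP^1$, each with three branch points.
\end{itemize}
If $B$ is irreducible, then $k_d>2$ if and only if $d=2m$ with $m$ odd and
\[
 f=x_1^{2m}+x_2^{2m}+x_3^{2m}-2(x_1^mx_2^m+x_2^mx_3^m+x_3^mx_1^m)
\]
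for rational functions $x_l$ defining a dominant map $(x_1:x_2:x_3)$ to $\PP^2$. In this case $k_d=3$.
\end{thm*}

The bound $2$ is attained by irreducible curves, and some restriction on $d$ is necessary; see Section \ref{s:app}.

Earlier work follows three directions. First, there are formulae for the irregularity, notably by Esnault \cite{Es} and Libgober \cite{Li}. Those of Budur \cite{Bu} and Naie \cite{Na2} apply to abelian coverings, and so dispense with transversality. They too express the irregularity through terms that remain to be evaluated.

Second, there are bounds for special singularities. For irreducible curves with nodes and cusps, Cogolludo-Agust\'in and Libgober \cite{CL} prove $2q\leq 5b/3-2$, and Kloosterman \cite{Kl} nearly halves this bound. For essential line arrangements, Xie, Yu and Zheng \cite{XYZ} show that orders larger than $5$ do not contribute.

Third, one may look for irrational pencils, as de Franchis and Comessatti did; see \cite{CC}, and \cite{Ku} for irreducible curves. In \cite{CL} the orders $3$, $4$ and $6$ are related to elliptic pencils. Artal Bartolo, Cogolludo-Agust\'in and Libgober \cite{ACL} obtain pencils for other orders, assuming that the image of the surface in a factor of its Albanese variety is a curve. They also exhibit a character of order $10$ that comes from no pencil. In the theorem above, the pencils are produced from a numerical hypothesis alone.

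Our argument uses the $1$-forms attached to the jumping numbers close to $1/2$. We view them as divergence-free Jacobian syzygies, as in \cite{DS}. They satisfy linear differential equations whose coefficients have degree much smaller than $b$. If $k_d\geq3$ and (i) fails, Schwarz's list forces these equations to form a system of rank $3$, in which the jumping number can be varied continuously. Hodge theory turns this system into a Fuchsian one, and a Wronskian count shows that it is diagonal.

\begin{rem*}
We have not computed $d_0$, and we do not classify the curves with $k_d=2$. In particular, we leave open whether $k_d\leq1$ for irreducible $B$ and large $d\not\equiv2\pmod4$.
\end{rem*}

Section \ref{s:prel} collects preliminary facts. The theorem is proved for reduced curves in Section \ref{s:main} and made explicit for irreducible ones in Section \ref{s:irr}. Section \ref{s:app} contains examples and consequences.

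\paragraph{Notation and conventions.}
We work over $\CC$ and put $K=\CC(x,y)$. The words \emph{bounded} and $O(\cdot)$, applied to degrees and orders, refer to absolute constants. A small constant $\epsilon_*>0$ is chosen after these, and $d_0$ is chosen after $\epsilon_*$.

\section{Preliminaries}\label{s:prel}

\subsection{Eigenforms and pencils}

For $a\in(0,1)$ with denominator $d$, let $V_a$ be the space of holomorphic $1$-forms on $S_d$ that are the product of $f^a$ and a rational form on the plane. The eigenspaces of $H_d\otimes\CC$ are the $V_a\oplus\overline{V_{1-a}}$, whence (\ref{eq:q}). In the transverse case, $\dim V_{1-\xi}$ is the term attached to $\xi$ in Naie's formula.

\begin{lem}\label{l:deg}
Let $\alpha\in V_a$ and $\beta\in V_{a'}$. Then $\alpha=f^{a-1}(A\,dx+A'dy)$, where $A,A'$ are polynomials of degree $<(1-a)b$ and $f$ divides $f_xA'-f_yA$. Moreover
\[
 \alpha\wedge\beta=f^{a+a'-1}[\alpha,\beta]\,dx\wedge dy
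\]
for a polynomial $[\alpha,\beta]$ of degree $<(1-a-a')b-2$. In particular $\alpha\wedge\beta=0$ if $a+a'\geq1$.
\end{lem}

\begin{proof}
Near a general point of a component of $B$ we have $\alpha=d(f^au)$ with $u$ holomorphic. This gives the assertions of regularity. Near a general point of $H_\infty$, the coefficients of $\alpha$ in the frame $dx/x$, $d(y/x)$ are bounded, and the first tends to $0$. This gives the degrees.
\end{proof}

A \emph{pencil} will be an equivariant fibration $S_d\to\Gamma$ with $H^1(\Gamma,\QQ)\cap H_d\neq0$. Then $\Gamma$ is a $d$-cyclic covering of $\PP^1$. If it has $r$ branch points, it contributes $r-2$ to $k_d$. Each component of $B$ is mapped to a branch point, because the curve above it is pointwise fixed. By the Castelnuovo--de Franchis theorem, two linearly independent eigenforms in $H_d\otimes\CC$ with zero wedge product come from a pencil.

\begin{lem}[compare \cite{Ku,CL}]\label{l:toric}
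If $B$ is irreducible, every pencil has $r=3$, and is given by an identity $P^p+Q^q=f^\mu R^d$ between coprime polynomials, where $d=pq$ and $\gcd(p,q)=1$.
\end{lem}

\begin{proof}
If a branch point of index $p$ is not the image of $B$, its fibre in $\AA^2$ is divisible by $p$. The affine plane minus the base points is simply connected, and its fundamental group surjects onto that of the orbifold defined by these branch points. So there are at most two of them, with coprime indices $p,q$. Since $r\geq3$, there are exactly two. Then $d=pq$, and in the third fibre all affine components other than $B$ have multiplicity divisible by $d$.
\end{proof}

The next argument is that of de Franchis and Comessatti; see \cite{CC}.

\begin{lem}\label{l:dich}
Let $d\geq3$ and $k_d\geq2$. Either $H_d$ comes from one pencil, or, for every $a<1/2$ with denominator $d$, we have $V_{1-a}=0$ and the wedge product is not identically zero on $V_a$.
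\end{lem}

\begin{proof}
By Galois conjugation, the cup product vanishes on all the eigenspaces $V_a\oplus\overline{V_{1-a}}$ or on none. Recall that $V_a\wedge V_{1-a}=0$. In the first case $V_a\oplus V_{1-a}$, and therefore $H_d$, comes from a pencil. In the second case one of $V_a,V_{1-a}$ is zero. Otherwise both would come from a curve $\Gamma$, and the cup product would vanish because the group acts trivially on $H^2(\Gamma)$. By Lemma \ref{l:deg}, the non-zero space has index $<1/2$.
\end{proof}

\subsection{Small functions}

\emph{From now until the end of Section \ref{s:irr}, the proofs take place under the second alternative of Lemma \ref{l:dich}.} Write $a=1/2-\epsilon$ and $V^\epsilon=V_a$. Then $a$ has denominator $d$ exactly when $\epsilon$ has denominator $m$, where $m=2d$, $d/2$ or $d$ according as $d$ is odd, $2$ modulo $4$, or divisible by $4$. Such an $\epsilon$ is \emph{admissible} if $0<\epsilon\leq\epsilon_*$. As $d\to\infty$, the admissible numbers become dense in $[0,\epsilon_*]$.

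Put $\epsilon_1=1/m$ and $a_1=1/2-\epsilon_1$, and fix $\alpha_1,\alpha_2\in V^{\epsilon_1}$ with $\alpha_1\wedge\alpha_2\neq0$. Put $b_*=\epsilon_*b$; by Lemma \ref{l:deg}, $b_*>1$. The degree of a rational function is that of its restriction to a general line. We call the function \emph{small} if its degree is $O(b_*)$, and use the same word for vectors, forms and polynomials with small coefficients. A bounded number of field operations and derivations preserves smallness. A root in $K$ of a non-zero small polynomial of bounded degree is small. The brackets $[\alpha,\beta]$ of admissible forms are small, but $df/f$ is not.

On $\CC^3$, with coordinates $(x,y,s)$, put $F=e^sf$. For $\alpha\in V_a$, the closed $2$-form $F^{-a}dF\wedge\alpha$ corresponds to a divergence-free vector field that kills $F$, namely
\[
 \theta_\alpha=e^{(1-a)s}\vartheta_\alpha,\qquad
 \vartheta_\alpha=\bigl(-A',\,A,\,(f_xA'-f_yA)/f\bigr).
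\]
Write $\theta_i,\vartheta_i$ for the fields attached to $\alpha_i$. Then $\vartheta_1\times\vartheta_2=[\alpha_1,\alpha_2]\,(f_x,f_y,f)$.

\begin{lem}\label{l:small}
{\rm(i)} No non-zero small vector is orthogonal to $(f_x,f_y,f)$.

{\rm(ii)} If $\epsilon$ is admissible and $\alpha,\alpha'\in V^\epsilon$ are linearly independent, then $\alpha\wedge\alpha'\neq0$.
\end{lem}

\begin{proof}
(i) Such a vector $v$ may be taken polynomial. As $f$ is reduced, $v\times\vartheta_i$ is a polynomial multiple of $(f_x,f_y,f)$. Its degree is at most $b/2+O(b_*)<b$, so it vanishes for $i=1,2$, and $v=0$.

(ii) Otherwise $\alpha'=u\alpha$. The function $u=u_1/u_2$ is a quotient of brackets, hence small, and it comes from a pencil. So each component of $B$ is invariant by $u_2du_1-u_1du_2=A\,dx+A'dy$. The vector $(-A',A,(f_xA'-f_yA)/f)$ is then polynomial and small, contrary to (i).
\end{proof}

\subsection{The Euler--Poisson--Darboux equation}

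Let $\delta=z_1-z_2$ and $0<\epsilon<1/12$, and consider the equation
\begin{equation}\label{eq:EPD}
 \delta\,\partial_1\partial_2g=a(\partial_1g-\partial_2g).
\end{equation}
We use the fields $D_i=\delta\partial_i$, the dual forms $\eta_i=dz_i/\delta$, and the vector $\gamma=(D_1g,D_2g)$. In the coordinates $\delta$ and $w=z_1/\delta$, put
\[
 X=\delta\partial_\delta=wD_1+(w-1)D_2,\qquad T=\partial_w=D_1+D_2,\qquad \Delta=w(1-w).
\]
Then (\ref{eq:EPD}), and the equation it implies for $g'=Tg$, read
\begin{align}
 \Delta T^2g+(2w-1)(X+a-1)Tg&=X(X-2\epsilon)g,\label{eq:g}\\
 \Delta T^2g'+(2w-1)(X+a-2)Tg'&=(X-1)(X-1-2\epsilon)g'.\label{eq:gp}
\end{align}
Neither $\Delta^{a-1}$ nor $\Delta^{-a}$ has an algebraic primitive. Indeed, such a primitive could be taken to be a rational multiple of the function itself. It would then vanish at $0$ and $1$, whereas the integral over $[0,1]$ is positive.

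Put $\omega_\pm=d\log(\sqrt{z_1}\pm\sqrt{z_2})$. Four closed forms $E^\epsilon\omega_E$ solve (\ref{eq:EPD}); they are given by
\begin{equation}\label{eq:four}
 (E,\omega_E)=\bigl((\sqrt{z_1}\pm\sqrt{z_2})^2,\ \omega_\pm\bigr),\quad
 (\delta^2,\ \omega_++\omega_-),\quad
 (\delta^2/z_1z_2,\ \omega_+-\omega_-).
\end{equation}

\begin{lem}\label{l:Schwarz}
Let $dg\neq0$ be a solution, homogeneous of degree $\nu$ with $|\nu|<1/3$. If $\gamma_1/\gamma_2$ is an algebraic function of $w$, then $\nu\in\{0,\epsilon,2\epsilon\}$ and $dg$ is a linear combination of the four forms $E^\epsilon\omega_E$.
\end{lem}

\begin{proof}
If $\nu\neq0$, then $g=\delta^\nu G(w)$ with $G'/G$ algebraic. By (\ref{eq:g}), $G$ solves a hypergeometric equation with exponent differences $\nu+a$, $\nu+a$, $2\epsilon$. Kimura's theorem \cite{Ki} states that either a signed sum of the differences is an odd integer, or they belong to Schwarz's list up to signs and integers. The first case gives $\nu=2\epsilon$. Since $0<2\epsilon<1/6$, the second occurs only for the dihedral entry $(1/2,1/2,\ast)$, and gives $\nu=\epsilon$.

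For $\nu=\epsilon$, the first two forms span all solutions. For $\nu=2\epsilon$, $G'$ is a multiple of $\Delta^{-a}$, and must vanish. For $\nu=0$ we have $g=c\log\delta+G(w)$ with $(\Delta^{1-a}G')'=-2\epsilon c\,\Delta^{-a}$. If $c\neq0$, then $G'$ would be algebraic. So $c=0$, and $dg$ is a multiple of the last form.
\end{proof}

\section{Large superabundances and pencils}\label{s:main}

\begin{thm}\label{th:main}
There is an absolute constant $d_0$ with the following property. If $d\geq d_0$, $k_d\geq3$ and $H_d$ does not come from one pencil, then $k_d=3$ and $H_d$ is the direct sum of the contributions of three pencils, each with three branch points.
\end{thm}

The proof has three parts. We first bound the space spanned by the derivatives of the admissible forms. We then show that these forms solve a Fuchsian system depending linearly on $\epsilon$. Finally we diagonalize the system.

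For $\epsilon$ admissible and $\alpha\in V^\epsilon$, write
\[
 \theta_\alpha=\psi^1\theta_1+\psi^2\theta_2,\quad\text{or equivalently}\quad
 F^\epsilon\alpha=F^{\epsilon_1}(\psi^1\alpha_1+\psi^2\alpha_2).
\]
Each $\psi^i$ is $e^{(\epsilon-\epsilon_1)s}$ times a quotient of brackets. Let $\Tt\subset K^6$ be the $K$-span of all the small vectors $e^{(\epsilon_1-\epsilon)s}(d\psi^1,d\psi^2)$. As the fields are divergence-free, $(\vartheta_1,\vartheta_2)$ annihilates $\Tt$.

\begin{pro}\label{p:three}
For $\epsilon_*$ small enough, $\dim\Tt\leq3$.
\end{pro}

In the next three subsections we suppose the contrary, and choose admissible forms $\alpha_3,\dots,\alpha_6$ whose vectors are independent.

\subsection{Reduction to the Euler--Poisson--Darboux equation}

\begin{lem}\label{l:flat}
There are a small frame $v_0,v_1,v_2$ of $K^3$, a small binary quadratic form $q$ and a small flat connection $dp=Ap$ of rank $2$ on the plane with the following properties. For $p$ in the space $W$ of local horizontal sections, put
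\[
 F_p=e^sq(p),\qquad \theta_i(p)=e^{(1-a_1)s}(p_1v_{i-1}+p_2v_i)\quad(i=1,2).
\]
For each of $\alpha_1,\dots,\alpha_6$, the field $\psi^1\theta_1(p)+\psi^2\theta_2(p)$ is divergence-free and kills $F_p$. The three coefficients of the quadratic form $p\mapsto F_p$ are local coordinates on $\CC^3$. Finally, there is a rational $P\in W$ with $F_P=F$ and $\theta_i(P)=\theta_i$.
\end{lem}

\begin{proof}
The annihilator of the four chosen vectors is a plane with a small basis. So $\vartheta_i=\Theta(e_i\otimes P)$ for a small map $\Theta:K^2\otimes K^2\to K^3$ and some $P\in K^2$. This map is onto, since $(f_x,f_y,f)$ is not proportional to a small vector. If its kernel were spanned by a decomposable tensor, a combination of $\vartheta_1,\vartheta_2$ would be a multiple of a small vector, contrary to Lemma \ref{l:small}. After a small change of basis we therefore have $\vartheta_i=P_1v_{i-1}+P_2v_i$. The formula for $\vartheta_1\times\vartheta_2$ gives
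\begin{equation}\label{eq:dF}
 (v_0F,\,v_1F,\,v_2F)=e^s\lambda\,(P_2^2,\,-P_1P_2,\,P_1^2)
\end{equation}
with $\lambda$ small. Since $\partial_sF=F$, we get $f=q(P)$ with $q$ small. Since $df/f$ is not small, no non-zero small binary form of bounded degree vanishes at $P$.

The affine poles of $P$ have degree $O(b_*)$. By (\ref{eq:dF}), so does the common factor of $P_1$ and $P_2$. Rescaling the $v_j$, we may assume that $P_1,P_2$ are coprime polynomials.

Let $\equiv$ denote equality modulo linear, respectively quadratic, forms in $P$ with small coefficients. The vanishing of the divergences gives
\[
 v_0P_1+v_1P_2\equiv0,\qquad v_1P_1+v_2P_2\equiv0.
\]
Apply the commutator $[v_0,v_1]$ to $F$. By (\ref{eq:dF}), $v_0(P_1P_2)+v_1(P_2^2)\equiv0$, that is, $P_1v_0P_2-P_2v_0P_1\equiv0$. The commutators $[v_0,v_2]$ and $[v_1,v_2]$ give the same relation for $v_1$ and $v_2$. Hence $dP=A_0P+\lambda'P$, with $A_0$ small and $\lambda'$ a scalar form. As $P_1,P_2$ are coprime polynomials, the poles of the coefficients of $\lambda'$, including those at infinity, are bounded by those of $A_0$. Thus $dP=AP$ with $A$ small.

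The curvature of $A$ is small and kills $P$, so it is zero. Likewise, after the substitution $dp=Ap$, the identities $\operatorname{div}\theta_i(p)=0$ and (\ref{eq:dF}) express the vanishing of small forms in $p$. They hold at $P$, hence identically. All the assertions follow.
\end{proof}

We call \emph{solution} a linear map $\Omega$ from $W$ to closed $2$-forms, proportional to $e^{(1-a)s}$, such that $\Omega(p)\wedge dF_p=0$. The lemma provides six solutions $\Omega_1,\dots,\Omega_6$. Given a basis $p,p'$ of $W$, write
\[
 F_{zp+p'}=F_p\,(z-z_1)(z-z_2).
\]
Then $F_p,z_1,z_2$ are coordinates. The wedge condition, evaluated first at $z=z_1$ and $z=z_2$, says that $\Omega(zp+p')$ has the form
\[
 F_p^{-a}\bigl((z-z_2)g_1\,dF_p\wedge dz_1+(z-z_1)g_2\,dF_p\wedge dz_2+(g_1-g_2)F_p\,dz_1\wedge dz_2\bigr).
\]
This is closed for all $z$ exactly when $g_i=\partial_ig$ for a solution $g$ of (\ref{eq:EPD}). Thus $\Omega(p)=F_p^{-a}dF_p\wedge dg$, and for $p=P$ the solution $\Omega_i$ gives $dg=\alpha_i$. The formula also shows that every solution is $\psi^1\Omega_1+\psi^2\Omega_2$ for two functions, which we call its coordinates.

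Factor $q=l_1l_2$ over an extension of degree at most $2$. Then $z_i=-l_i(p')/l_i(p)$, whence
\begin{equation}\label{eq:eta}
 \delta=\pm\frac{\det(l_1,l_2)\det(p,p')}{q(p)},\qquad
 \eta_1=\frac{l_2(p)}{l_1(p)}\,\zeta_1,\qquad \eta_2=\frac{l_1(p)}{l_2(p)}\,\zeta_2,
\end{equation}
where the forms $\zeta_i$ are small over that extension.

An element $Y\in\mathfrak{sl}(W)$ defines a vector field $v_Y$ by $v_YF_p=\frac d{dt}F_{\exp(tY)p}|_{t=0}$. It acts on solutions by $(L_Y\Omega)(p)=\mathrm{Lie}_{v_Y}\Omega(p)-\Omega(Yp)$. If $Yp=-p/2$ and $Yp'=p'/2$, then $L_Y$ acts on $dg$ as $X-\epsilon$. If $Yp=0$ and $Yp'=p$, it acts as $-(\partial_1+\partial_2)$. Put
\[
 \Pi_Y=L_Y^3+4\epsilon^2\det(Y)L_Y,\qquad
 Z=\{Y\in\PP(\mathfrak{sl}(W)):\ \Pi_Y\Omega_i=0\text{ for }i=1,\dots,6\},
\]
each $\Omega_i$ being taken with its own $\epsilon$. For the diagonal $Y$ above, $\Pi_Y$ acts as $\Pi=X(X-\epsilon)(X-2\epsilon)$.

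\subsection{A local estimate}

Take $p=P$, and let $dg$ be one of the six forms $\alpha_i$. By (\ref{eq:eta}), $\gamma$ and the fields $D_i$ are rational on a finite covering of the plane. Using $D_1w=1-w$ and $D_2w=w$, we regard $\Pi\gamma$ as a polynomial in $w$ and in the iterated derivatives $D^I\gamma$.

\begin{lem}\label{l:local}
Consider an arc with parameter $t$, along which all the $D^I\gamma$ are Laurent series, and put $c_i=\eta_i(t\partial_t)$ and $c=c_1-c_2$. Suppose that $|\ord c_i|\leq\kappa$ and $\ord\gamma\geq-\kappa$, where $\kappa\geq1$. Suppose also that the constant term $N$ of $c$ has real part larger than a sufficiently large absolute multiple of $\kappa$. Then $tw'+cw=c_1$ has a formal Laurent solution $w$ of order $O(\kappa)$, and for this solution $\ord\Pi\gamma\geq|N|/5$.
\end{lem}

\begin{proof}
We distinguish the \emph{regular} case $\ord c=0$ from the \emph{irregular} case $\ord c<0$. In both, the equation is solved term by term, with $\ord w=\ord c_1-\ord c$ and $\ord(w-1)=\ord c_2-\ord c$.

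\emph{Step 1: a formal extension.}
After exchanging the indices if necessary, $\rho=z_1/z_2=w/(w-1)$ has a finite value $\rho_0$ at $t=0$. Put $\tau=\rho-\rho_0$. Along the arc, $t\partial_t\log z_2$ equals $N'=c+tw'/(w-1)$. In the regular case we change $t$ so that $N'$ is a constant; then $N'=N+O(\kappa)$. Now regard $t$ as a function of $z_2$, and $t,\tau$ as independent variables. Then $X=t\partial_t/N'$, and for $u=(w\gamma_1,(w-1)\gamma_2)$ equation (\ref{eq:EPD}) becomes
\[
 \rho\partial_\rho u_2=-a\,\frac{u_1-\rho u_2}{1-\rho},\qquad \rho\partial_\rho(u_1+u_2)=Xu_1 .
\]
We solve this system formally, with the given values on the arc.

If $\rho_0\neq0,1$, a solution in $\CC[[t,\tau]][1/t]$ is determined by arbitrary values at $\tau=0$. Passing from these to the values on the arc does not change the leading term, so it is a bijection.

If $\rho_0\in\{0,1\}$, let $j=O(\kappa)$ be the order of $\tau$ on the arc, and put $r=\tau/t^j$. We seek $u=\sum_{i\geq-O(\kappa)}t^iu^{(i)}$, with each $u^{(i)}$ a finite combination of functions $r^\sigma\log^lr$. On the $i$th term, $t\partial_t$ acts as $i-jr\partial_r$. So $r\partial_ru^{(i)}-C_iu^{(i)}$ is determined by the preceding terms, where $C_i$ is a constant matrix with eigenvalues $0$ and
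\[
 \sigma_i=\begin{cases}-2a&\text{if }\rho_0=1,\\ a&\text{if }\rho_0=0\text{, irregular case},\\ (i+aN')/(N'+j)&\text{if }\rho_0=0\text{, regular case}.\end{cases}
\]
As $r$ is a unit on the arc, the values on the arc determine the $u^{(i)}$ successively. Give $t^ir^\sigma=t^\omega\tau^\sigma$ the weight $\omega=i-j\sigma$. All weights lie in the sets $\{i,\,i-j\sigma_i\}+\NN$, and always $\operatorname{Re}\sigma\geq-1$. For a given weight only finitely many powers of $\log r$ occur, since the power increases only when $\sigma\in\{0,\sigma_i\}$.

In all cases, collecting terms of equal weight gives $\gamma=\sum t^\omega U_\omega$. The coefficients lie in $\mathbb F(\log t)$, where $\mathbb F$ is the fraction field of $\CC[[\tau]][\tau^\CC,\log\tau]$. The weights lie in a finitely generated subgroup of $\CC$. We order it by an injective real linear form close to the real part. Then $\gamma$ lies in a field of generalized power series, with valuation $v$. It suffices to prove $v(\Pi\gamma)\geq|N|/4$, since restriction to the arc loses only $O(\kappa)$. \emph{Suppose that $v(\Pi\gamma)<|N|/4$.}

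In the irregular case $X$ strictly increases $v$. In the regular case, $t^\omega$ equals $\delta^\nu$ up to a factor in $\mathbb F$, where $\nu=\omega/N'$. The terms of $\gamma$ with $v<|N|/4$ then have $|\nu|<1/3$. They contain no logarithm, because $\nu+a$ and $2a$ are not integers. So they are homogeneous solutions of degree $\nu$.

\emph{Step 2: the field $L$ generated by the formal series $D^I\gamma$ has transcendence degree at most $2$.}
Equation (\ref{eq:EPD}) and the relation $t\partial_t=c_1D_1+c_2D_2$ on the arc, where $c_1c_2\neq0$, determine all the $D^I\gamma$ on the arc from $\gamma$. So the formal and the original derivatives agree there. Take a polynomial relation among the original ones, and evaluate it on the formal ones. The result vanishes on the arc together with all its derivatives, hence it is zero.

\emph{Step 3: $w$ belongs to the closure $\hat L$ of $L$.}
The element $g'=\gamma_1+\gamma_2$ of $L$ is not zero, for otherwise $(X-2\epsilon)\gamma=0$ by (\ref{eq:g}). In the regular case the same remark applies term by term, and gives $v(g')<|N|/4$. Write the leading term of $g'$ as $\delta^\nu G$ in the regular case. In the irregular case write it as $t^\omega G$, and put $\nu=0$. By (\ref{eq:gp}), $TG\neq0$. The residues of $Tg'/g'$ and $D_2g'/g'$ are $TG/G$ and $wTG/G-\nu$. So the residue field $\bar L$ contains $w$. By Abhyankar's inequality,
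\begin{equation}\label{eq:Abh}
 \text{if }v(L^*)\neq0,\text{ then }v(L^*)\simeq\ZZ\text{ and }\bar L\text{ is algebraic over }\CC(w).
\end{equation}
Let $w_1=w+R\in L$, with $R\neq0$ and $v(R)>0$. Then $L$ also contains
\[
 w_2=D_2w_1/Tw_1=w-XR/(1+TR).
\]
In the irregular case, $w_2$ is closer to $w$ than $w_1$ is, and $v(R)=v(w_1-w_2)\in v(L^*)$.

In the regular case let $\delta^\nu G$ be the leading term of $R$; here $\nu\neq-1$. The leading term of $w_1-w_2$ is $\delta^\nu G_1$, where $G_1=(1+\nu)G+\partial_{\log t}G/N'\neq0$. So again $v(R)\in v(L^*)$. The derivation $w_1T-D_2$ of $L$ acts as $X$ on leading terms, so $\partial_{\log t}G_1/G_1\in\bar L$. By (\ref{eq:Abh}) this quotient is independent of $\log t$. Being rational in $\log t$, the functions $G_1$ and $G$ are then independent of it too. Therefore $(\nu w_1+w_2)/(\nu+1)$ is closer to $w$ than $w_1$ is.

By (\ref{eq:Abh}), the successive approximations converge. Thus $w\in\hat L$, and $X$ preserves $\hat L$.

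\emph{Step 4: the contradiction.}
In the regular case, the leading term of $\Pi\gamma\in\hat L^2$ is a homogeneous solution of degree $\nu\notin\{0,\epsilon,2\epsilon\}$. By (\ref{eq:Abh}), the ratio of its components is algebraic. This contradicts Lemma \ref{l:Schwarz}.

In the irregular case $X\gamma\neq0$, so (\ref{eq:Abh}) applies. The element $Xg=w\gamma_1+(w-1)\gamma_2$ of $\hat L$ is a non-constant solution of (\ref{eq:g}). If its valuation is zero, its residue is an algebraic primitive of a multiple of $\Delta^{a-1}$, hence a constant, which we subtract. We may therefore embed $\hat L$ in $\overline{\CC(w)}((\pi))$ so that this solution is $\pi^i$, with $i\neq0$. Write
\[
 \xi=X\pi/\pi=\sum\nolimits_{l\geq k}\xi_l\pi^l,\qquad \zeta=T\pi/\pi=\sum\nolimits_{l\geq j}\zeta_l\pi^l,
\]
where now $k>0$ and $0\leq j\leq\infty$ are the exact orders. Equation (\ref{eq:g}) gives
\[
 \Delta(T\zeta+i\zeta^2)+(2w-1)\bigl((a-1)\zeta+X\zeta+i\xi\zeta\bigr)=-2\epsilon\xi+X\xi+i\xi^2 .
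\]
Comparing orders gives $j\leq k$. If $j=k$, then $(\Delta^{1-a}\zeta_j)'=-2\epsilon\xi_k\Delta^{-a}$. If $0<j<k$, then $\zeta_j$ is a multiple of $\Delta^{a-1}$. In both cases, the identity $T\xi=X\zeta$ gives $\xi_k'=0$ and $\xi_{k+j}'=(j-k)\xi_k\zeta_j$. If $j=0$, then $i\zeta_0=G'/G$ with $G'=\Delta^{a-1}$. In every case $\Delta^{-a}$ or $\Delta^{a-1}$ has an algebraic primitive, which is false.
\end{proof}

\subsection{Proof of Proposition \ref{p:three}}

Fix a general line $\ell$.

\emph{Step 1: $Z$ contains a semisimple element.}
In the small frame of Lemma \ref{l:flat}, an element $Y$ is a matrix $\mathsf Y$ with $d\mathsf Y=[A,\mathsf Y]$. Consider, at $s=0$, the coordinates of the $\Pi_Y\Omega_i$ and their first nine derivatives along $\ell$. They are cubic forms $C_1,\dots,C_{120}$ in $\mathsf Y$, with small coefficients in $\CC(\ell)$.

At a general point of $\ell$, their common zero set is $Z$. Indeed, as $Y$ varies, each coordinate stays in a space of functions of dimension at most $10$. So it vanishes along $\ell$ if it vanishes to order $10$ at a general point. Moreover, a solution $dg$ of (\ref{eq:EPD}) whose coefficients vanish on a non-characteristic curve is zero.

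Suppose that $\det$ vanishes on $Z$. By the Nullstellensatz with bounded degrees \cite{Ko} and Cramer's rule, there is an identity
\begin{equation}\label{eq:Null}
 (\det\mathsf Y)^M=\sum G_l(\mathsf Y)\,C_l(\mathsf Y),
\end{equation}
where $M$ is bounded and the forms $G_l$ are small.

Take $p=P$. By (\ref{eq:eta}), the form $d\log\delta+df/f$ is small. Let $\Sigma\subset\ell$ consist of its poles and $\infty$, and let $N_c$ be the residue of $d\log\delta$ at $c$. The residue theorem gives $\sum_{c\in\Sigma}N_c\geq b-O(b_*)$. Choose $\kappa_c\geq1$ bounding the absolute orders at $c$ of the boundedly many non-zero small functions involved, with $\kappa_\infty\geq b_*$ and $\sum_\Sigma\kappa_c=O(b_*)$. Then for some $c\in\Sigma$,
\[
 \kappa_c\leq O(\epsilon_*)\operatorname{Re}N_c .
\]

Since $f$ is reduced, (\ref{eq:dF}) gives $2\min_i\ord_cP_i=\ord_cf+O(\kappa_c)$. As $f=l_1(P)l_2(P)$, the quotient $l_1(P)/l_2(P)$ has order $O(\kappa_c)$. So do the forms $\eta_i$ and $\eta_1\wedge\eta_2$. After a ramified change of parameter, which multiplies $N_c$ and $\kappa_c$ by the same integer, Lemma \ref{l:local} applies to the six forms, with the same series $w$.

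In the coordinates $l_i/l_i(P)$, let $\mathsf Y$ have eigenvectors $(1,1)$ and $(w,w-1)$, with eigenvalues $-1/2$ and $1/2$. The differential equation of $w$ says that $\mathsf Y$ is horizontal. Its entries in the small frame have order $\geq-O(\kappa_c)$. By Lemma \ref{l:local}, each $C_l(\mathsf Y)$ has order $\geq|N_c|/5-O(\kappa_c)$. So the right side of (\ref{eq:Null}) has positive order, whereas $\det\mathsf Y=-1/4$. This is a contradiction.

\emph{Step 2: $Z$ is finite.}
Choose a semisimple $Y\in Z$, with eigenvalues $\pm1/2$, and from now on take its eigenvectors as the basis $p,p'$. Each $\Omega_i$ is a sum of components that are homogeneous of degrees $0$, $\epsilon$ and $2\epsilon$.

If $Z$ were infinite, it would contain a nilpotent $Y'$. The three degrees are distinct modulo $\ZZ$, so $L_{Y'}^3$ kills each component. After exchanging $p$ and $p'$ if necessary, $L_{Y'}$ involves the translation $\partial_1+\partial_2$, whose cube therefore kills each component. The translation-invariant solutions are spanned by $d(z_1+z_2)$ and $d\delta^{2\epsilon}$. By the degrees, every component is a multiple of $d\delta^{2\epsilon}$. This contradicts the independence of $\Omega_1$ and $\Omega_2$.

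\emph{Step 3: a Fermat curve.}
As $Z$ is finite and cut out by cubics, it has at most nine points. So $\mathsf Y$ is defined over an extension $K'$ of $\CC(\ell)$ of bounded degree. Write $p=\chi p^0$ with $p^0\in K'^2$. We enlarge $K'$ so that it contains the coefficients of the $l_i$, a square root of $q(p^0)$, and a square root of the cross-ratio $\rho=z_1/z_2$. Since $\ell$ is general, $\rho$ is not constant on it.

The components of $\Omega_i$ are obtained by applying polynomials in $L_Y$, so their coordinates lie in $K'$. Contracting $\Omega(p)$ with $\partial_s$ gives $F_p^{1/2+\epsilon}dg$, and $F_p=\chi^2q(p^0)$ at $s=0$. Hence $F_p^\epsilon\gamma\in K'^2$ for each component. By Lemma \ref{l:Schwarz}, each $\Omega_i$ has an expansion
\[
 F_p^\epsilon\,dg=\sum_Ec_E\,(F_pE)^\epsilon\,\omega_E
\]
with constant $c_E$. Moreover $(F_pE)^\epsilon\in K'$ whenever $c_E\neq0$; the two terms of degree $\epsilon$ can be separated because $\omega_+\wedge\omega_-\neq0$.

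By the choice of $\alpha_3,\dots,\alpha_6$, these six forms have independent $1$-jets at a general point. The jets lie in the span of those of $\omega_+$ and $\omega_-$ and of the tensors $d\log(F_pE)\otimes\omega_E$, for the $E$ that occur. So all four functions $E$ of (\ref{eq:four}) occur.

All the exponents $\epsilon$ have denominator $m$. Hence $(F_pE)^{J/m}\in K'$ for the four $E$, with one integer $J$ prime to $m$. Put $\sigma=(\sqrt\rho+1)^2/(\sqrt\rho-1)^2$. Taking quotients, we find that $\sigma$ and $\delta^2/z_1z_2=16\sigma/(\sigma-1)^2$ are $m$th powers in $K'$. So $K'$ contains the function field of the Fermat curve of degree $m'=m/\gcd(2,m)$, whose gonality is $m'-1$. But $K'$ has bounded gonality and $m\geq1/\epsilon_*$. This contradiction proves Proposition \ref{p:three}. \qed

\subsection{A Fuchsian system}

From now on $k_d\geq3$. Taking the coefficients of $ds$ maps $\Tt$ onto $K^2$, as one sees from any admissible $\epsilon\neq\epsilon_1$. The kernel has dimension at most $1$, and contains $d\psi$ for every $\alpha\in V^{\epsilon_1}$. Choose such an $\alpha$ outside the span of $\alpha_1,\alpha_2$.

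We have $d\psi^1\wedge d\psi^2\neq0$. Otherwise $\psi$ would define a fibration, and for each general value $c$ the form $\alpha-c^1\alpha_1-c^2\alpha_2$ would vanish on the fibre $\psi=c$. All these forms would come from the base, contrary to Lemma \ref{l:small}(ii). Any other form in $V^{\epsilon_1}$ has $d\tilde\psi=u\,d\psi$. Then $du\wedge d\psi^i=0$ for $i=1,2$, so $u$ is constant. Therefore $k_d=3$.

Let $\nabla$ be the flat torsion-free connection for which $\alpha_1,\alpha_2$ are parallel. The kernel above defines a non-degenerate rational symmetric tensor $\Xi$. A section of $\Tt\to K^2$ defines a rational linear map $\Phi_0:\Omega^1\to\Omega^1\otimes\Omega^1$. Every admissible form satisfies
\begin{equation}\label{eq:sys}
 \nabla\alpha=(\epsilon-\epsilon_1)\Phi_0\alpha+\lambda\,\Xi\qquad\text{for some function }\lambda .
\end{equation}
In particular $\Phi_0$ has symmetric values, and all solutions of (\ref{eq:sys}) are closed.

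Let $\Ll_\epsilon$ be the sheaf of solutions, for any $\epsilon\in\CC$. As $\Xi$ is non-degenerate, the flatness of $\nabla$ expresses $d\lambda$ linearly in $\alpha$ and $\lambda$, with coefficients of degree at most $2$ and $1$ in $\epsilon$ respectively. We obtain a connection of rank $3$ on a Zariski open set $U\subset\AA^2\setminus B$ that is independent of $\epsilon$. It is flat for all admissible $\epsilon$, hence for all $\epsilon$. So $\Ll_\epsilon$ is a local system of rank $3$. For admissible $\epsilon$ it is $V^\epsilon$, and its monodromy is scalar. Rescaling $\lambda$ shows that the monodromy along a given loop grows at most exponentially in $|\epsilon|$.

Let $\bar U$ be a blow-up of $\PP^2$ in which the complement of $U$ has simple normal crossings. We take for $S_d$ the minimal resolution of the normalized covering of $\bar U$; its exceptional curves are rational. Let $D=\{t=0\}$ be a boundary component, with local coordinates $(t,t')$ at a general point. On a transverse arc, each coefficient of $\alpha\in\Ll_\epsilon$ in the frame $dt/t$, $dt'$ satisfies a minimal differential equation. It has order at most $3$, and its coefficients are polynomials of bounded degree in $\epsilon$.

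Outside a bounded number of \emph{exceptional} values of $\epsilon$, the orders in $t$ of these coefficients are the generic ones. The equations are then Fuchsian, since this holds at the non-exceptional admissible values. Their exponents are algebraic functions $\nu(\epsilon)$, and the $e^{2\pi i\nu}$ are the eigenvalues of the local monodromy $M_D$. At a non-exceptional admissible value the exponents are real and non-negative, and those of the coefficient of $dt/t$ are positive.

\begin{lem}\label{l:affine}
All exponents are affine functions of $\epsilon$.
\end{lem}

\begin{proof}
By the growth of the monodromy, $|\operatorname{Im}\nu|\leq C(1+|\epsilon|)$ on every branch, for some $C$. So $\nu$ has no finite pole and grows at most linearly. A non-affine exponent is therefore not rational, and has a conjugate that differs from it by a non-constant function. As the rank is $3$, the eigenvalues of $M_D$ given by non-affine exponents are simple for general $\epsilon$, and form one orbit under continuation in $\epsilon$. Their eigenlines span a subsystem $\Ll^D$ near $D$, of rank $0$, $2$ or $3$.

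Fix a general $\epsilon$, and let $s_D$ be the largest $|\nu''(\epsilon)|$ among the exponents along $D$. In the homology of a punctured tubular neighbourhood of $D$, the sum of $D^2$ times its meridian and the meridians at the crossing points is zero. Apply this to the determinant of a generalized eigenspace of $M_D$, and take second logarithmic derivatives in $\epsilon$. We obtain
\[
 |D^2|\,s_D\leq\sum_{D'\neq D}(D\cdot D')\,s_{D'}.
\]
So $\sum s_DD$ is nef. Suppose that it is non-zero, and let $\math{Z}$ be one of its connected components; it is again nef.

If two components $D,D'$ of $\mathcal Z$ meet, then $M_D$ and $M_{D'}$ commute and $\Ll^D\cap\Ll^{D'}\neq0$. So one eigenline in $\Ll^D$ lies in $\Ll^{D'}$. By continuation all of them do, and $\Ll^D=\Ll^{D'}$. At an admissible $\epsilon$ the monodromy is scalar, so the limits of these subsystems define a single subspace of $V^\epsilon$, of dimension at least $2$.

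For a given $D$, and all but boundedly many admissible $\epsilon$, the value $\epsilon$ is non-exceptional and the non-affine exponents are non-zero, hence positive. Then this subspace vanishes on the curves above $D$. Let $N_D\subset H_d$ be the kernel of the restriction to these curves. It has dimension at least $2$ over the cyclotomic field. Two such kernels of dimension $2$ agree in some $V^\epsilon$, so they are equal.

Consequently, two independent forms $\alpha,\alpha'\in V^{\epsilon_1}$ vanish on all the curves above $\mathcal Z$. By Lemma \ref{l:small}(ii), the class of $i\alpha\wedge\bar\alpha+i\alpha'\wedge\bar\alpha'$ has positive square. It is orthogonal to a non-zero effective nef divisor, which contradicts the Hodge index theorem.
\end{proof}

The last step resembles the use of the index theorem in \cite{XYZ}. Call an admissible number \emph{central} if it lies in $[\epsilon_*/10,\,9\epsilon_*/10]$. For large $d$ there are non-exceptional admissible values on both sides of this interval. By the lemma, the inequalities on the exponents hold throughout the interval, at exceptional values as well.

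\begin{pro}\label{p:Fuchs}
Let $\epsilon$ be central. Let the column $\aal_z$ be a basis of $\Ll_{\epsilon+z}$ that is holomorphic in $z$ near $0$, with monodromy $R_z$. Put $\aal=\aal_0$, let a dot denote $\partial_z$, and let $\nn\neq0$ be a rational row with $\nn\aal=0$. Let $\Phi$ be the matrix of logarithmic forms on $\bar U$ with periods $R_0^{-1}\dot R_0$. Then:
\begin{itemize}
\item[\rm(i)] $\dot\aal=M\aal$ for a primitive $M$ of $\Phi$;
\item[\rm(ii)] $\Phi\wedge\Phi=0$, the map $\nn$ to $\PP^2$ is dominant, and $\nn\Phi\equiv h\,d\nn$ modulo $\nn$ for a constant $h$;
\item[\rm(iii)] if $zh\neq1$ and $\Psi$ is an invertible solution of $d\Psi=z\Psi\Phi$, then $\Psi\aal$ is a basis of $\Ll_{\epsilon+z}$.
\end{itemize}
\end{pro}

\begin{proof}
Since $R_0$ is scalar, $R_0^{-1}\dot R_0$ is additive. So $\Phi$ exists, as $\bar U$ is rational. For any primitive $M$, the forms $\dot\aal-M\aal$ have the monodromy of $f^a$. Apply Cauchy's formula on small circles of non-exceptional values around $\epsilon$. Along any $D$, it shows that the coefficient of $dt'$ in these forms is $o(|t|^{-c})$ for every $c>0$, and that the coefficient of $dt/t$ tends to $0$. So the forms extend in codimension one to the normalized covering, which has quotient singularities. They therefore belong to $V^\epsilon$, and adding a constant to $M$ gives (i).

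Differentiating (\ref{eq:sys}) in $\epsilon$ gives $\Phi\otimes\aal\equiv\Phi_0\aal$ modulo $\Xi$. Hence, for a row of functions $\cc$,
\begin{equation}\label{eq:c}
 \cc\aal\in\Ll_{\epsilon+z}\iff(d\cc-z\cc\Phi)\otimes\aal\equiv0\pmod\Xi .
\end{equation}
The tensor $d\nn\otimes\aal=-\nn\nabla\aal$ is a non-zero multiple of $\Xi$, so $\nn$ is dominant. Also $\nn\Phi\otimes\aal$ is a multiple of $\Xi$, so $\nn\Phi\equiv h\,d\nn$ for a function $h$.

Near a general point and for small $z$, we can add a unique multiple of $\nn$ to $\cc$ so that the congruence in (\ref{eq:c}) becomes an equality. Then $d\cc=z\cc\Phi+\omega\,\nn$ for a $1$-form $\omega$. Differentiation gives
\[
 z^2\cc\,\Phi\wedge\Phi\equiv(1-zh)\,\omega\wedge d\nn\pmod\nn .
\]
As $\nn$ is dominant, this determines $\omega$. We get
\[
 d\cc=\cc\Bigl(z\Phi+\frac{z^2}{1-zh}\Phi_2\Bigr),
\]
where the rational matrix $\Phi_2$ depends linearly on $\Phi\wedge\Phi$. This system has three independent solutions, so it is flat. The coefficient of $z^2$ in its curvature gives $\Phi\wedge\Phi=-d\Phi_2$. A logarithmic form that is exact on a Zariski open set is zero \cite[3.2.13--14]{De}. So $\Phi\wedge\Phi=0$.

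By (\ref{eq:c}), for every $z$ the map $\cc\mapsto\cc\aal$ now sends the solutions of $d\cc=z\cc\Phi$ to $\Ll_{\epsilon+z}$. Comparing $1$-jets at a general point $p$ shows that it fails to be injective exactly when $zh(p)=1$. So $h$ is constant, and (iii) holds.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Let $A_c$ be the residue of $\Phi$ at a point $c$ of a general line $\ell$. If $z\neq0$, $zh\neq1$ and $\epsilon+z$ is admissible, then $\Psi$ has scalar monodromy of finite order. By the local theory of Fuchsian systems, $zA_c$ is diagonalizable, its eigenvalues are rational and congruent modulo $\ZZ$, and
\begin{equation}\label{eq:loc}
 \Psi=C\,t^{zA_c}\,\Upsilon(t),
\end{equation}
with $C$ constant, $\Upsilon$ holomorphic and $\Upsilon(0)=1$. We may take $z$ arbitrarily small as $d\to\infty$. So the non-zero differences of eigenvalues of $A_c$ are at least $\Lambda_0$ in absolute value, where $\Lambda_0\to\infty$ with $d$.

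Let $\Lambda_c$ be the largest such difference, or $0$ if $A_c$ is scalar, and put $\Lambda=\sum\Lambda_c$. These numbers do not depend on the central $\epsilon$, since by (iii) the eigenvalues of $A_c$ are the slopes of the exponents. At most $\Lambda/\Lambda_0$ residues are not scalar. Also $\Lambda>0$. Otherwise $\Phi$ would be scalar, and the closedness of $\Psi\aal$ would make the three forms proportional.

\emph{Step 1: a value of $\epsilon$ for which $\nn$ has large degree.}
Here $\deg\nn$ is the degree of the map $\nn$ restricted to $\ell$. Take admissible $\epsilon$ and $\epsilon+z$ in $[\epsilon_*/5,\,4\epsilon_*/5]$, with $z\geq\epsilon_*/2$ and $zh\neq1$. Let $\nn$ and $\nn'$ be the rows for $\aal$ and $\Psi\aal$, each normalized to have one entry equal to $1$. A scalar multiple $\tilde\Psi$ of $\Psi$ is rational and satisfies $\nn'\tilde\Psi=\nn$. If $\Phi^0$ is the traceless part of $\Phi$, then
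\[
 d\nn'\,\tilde\Psi=d\nn-\nn\bigl(z\Phi^0+\tfrac13d\log\det\tilde\Psi\bigr).
\]
Let $J,J'$ be the determinants of $(\nn,\partial_x\nn,\partial_y\nn)$ and $(\nn',\partial_x\nn',\partial_y\nn')$. We obtain $\det\tilde\Psi=(1-zh)^2J/J'$, and then
\[
 \deg\tilde\Psi=O(\deg\nn+\deg\nn'+\Lambda/\Lambda_0).
\]
By (\ref{eq:loc}), on the other hand, $3\deg\tilde\Psi\geq z\Lambda$, for the degree of $\tilde\Psi$ as a map to $\PP^8$. So, for large $d$, one of the two values has
\[
 \deg\nn\geq c_0\epsilon_*\Lambda,
\]
where $c_0\leq1/2$ is a positive absolute constant. We fix this value and call it $\epsilon$.

\emph{Step 2: $\Psi\Phi\Psi^{-1}$ has simple poles.}
Take $z$ of either sign, with $\epsilon+z$ admissible, $zh\neq1$ and $c_0\epsilon_*/10\leq|z|\leq c_0\epsilon_*/5$. Then $\epsilon+z$ is central. Proposition \ref{p:Fuchs}(i), applied at $\epsilon+z$ to the family $\Psi\aal$, gives $\dot\Psi\aal=M'\Psi\aal$. Here $dM'$ is logarithmic, and $M'$ has the same periods as $\dot\Psi\Psi^{-1}$. So the matrix
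\[
 G=\Psi^{-1}(\dot\Psi\Psi^{-1}-M')\Psi
\]
is single-valued and kills $\aal$, and its rows are multiples of $\nn$.

We have $d(\dot\Psi\Psi^{-1})=\Psi\Phi\Psi^{-1}$. By (\ref{eq:loc}), $G$ has a pole of order at most $2|z|\Lambda_c$ at $c$. As $2|z|\Lambda<\deg\nn$, it follows that $G=0$. Hence $\Psi\Phi\Psi^{-1}=dM'$.

\emph{Step 3: $t\Phi/dt$ commutes with $A_c$ modulo $t^{20}$.}
Put $E=t\Upsilon'\Upsilon^{-1}$. By Step 2, $t^{zA_c}Et^{-zA_c}$ is holomorphic. For large $d$ we have $|z|\Lambda_0\geq20$. So $E$ is block triangular modulo $t^{20}$, for the ordering of the eigenvalues of $zA_c$. The same then holds for $\Upsilon$, and for
\[
 z\,t\Phi/dt=\Upsilon^{-1}(zA_c+E)\Upsilon .
\]
The two signs of $z$ give opposite orderings, and the claim follows.

\emph{Step 4: the residues commute.}
Let $\mathfrak a$ be the span of the $A_c$, and let $\mathfrak z\subset\mathfrak a$ be the subspace of elements commuting with all of $\mathfrak a$. Suppose that $N>0$ of the residues lie outside $\mathfrak z$. Applying the linear forms on $\mathfrak a/\mathfrak z$ to $\Phi$ gives a space of sections of $\mathcal O_\ell(N-2)$, of dimension at most $9$. Its Wronskian has degree less than $9N$. At each of the $N$ points, some entry of $[A_c,\Phi]$ is a non-zero member of this space, and by Step 3 it vanishes there to order at least $20$. So the Wronskian has at least $12N$ zeros, a contradiction.

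Since $\ell$ meets every polar curve, $\Phi$ is diagonal in a suitable basis $\beta_1,\beta_2,\beta_3$ of $V^\epsilon$. Take $\Psi$ diagonal. The holomorphic eigenforms $\beta_l$ and $\Psi_{ll}\beta_l$ are linearly independent and have zero wedge product, so they come from a pencil. By Lemmas \ref{l:dich} and \ref{l:small}(ii), each of these pencils contributes exactly $1$ to $k_d$. This proves Theorem \ref{th:main}. \qed

\medskip
We record one more consequence. By Proposition \ref{p:Fuchs}(ii), $\Phi_{ll}-\Phi_{33}=h\,d\log(n_l/n_3)$. As $\Phi$ is not scalar and $\nn$ is dominant,
\begin{equation}\label{eq:indep}
 (\Phi_{11}-\Phi_{33})\wedge(\Phi_{22}-\Phi_{33})\neq0 .
\end{equation}

\section{The case of an irreducible branch curve}\label{s:irr}

Put $K_m=x_1^{2m}+x_2^{2m}+x_3^{2m}-2(x_1^mx_2^m+x_2^mx_3^m+x_3^mx_1^m)$.

\begin{thm}\label{th:irr}
Let $B$ be irreducible and $d\geq d_0$. Then $k_d\leq2$, unless $d=2m$ with $m$ odd and $f=K_m(x_1,x_2,x_3)$ for some $x_l\in K$ with $x_1/x_3$ and $x_2/x_3$ algebraically independent. In that case $k_d=3$.
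\end{thm}

We shall use the following consequence of the Riemann--Hurwitz formula: a function of degree $D>0$ on a curve of genus $g$ takes three given values at no fewer than $D+2-2g$ points.

\begin{proof}
If $f$ has the stated form, then $S_d$ equivariantly dominates the multiple plane of the first example of Section \ref{s:app}, so $k_d\geq3$. Conversely, let $k_d\geq3$. By Lemma \ref{l:toric} and Theorem \ref{th:main}, $k_d=3$ and there are three pencils.

\emph{Step 1: the type of the pencils.}
Take one pencil $P^p+Q^q=f^\mu R^d$, with $p<q$, and put $\phi=-Q^q/f^\mu R^d$. Its holomorphic eigenforms are
\[
 \phi^{i/q-1}(1+\phi)^{j/p-1}d\phi,\qquad i,j>0,\quad a_0=1-i/q-j/p>0 .
\]
The primitive of such a form has order $\mu a_0$ along $B$. By Lemma \ref{l:dich}, one of them lies in $V_{1/d}$. For that form the order is exactly $1/d$, since the polynomials $A,A'$ of Lemma \ref{l:deg} cannot both be divisible by $f$. Hence $\mu=1$. Now $i=j=1$ gives an element of $V_{1-1/p-1/q}$, so $1/p+1/q>1/2$. As $d$ is large, $p=2$, and $q=m$ is odd.

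Let $D$ be the degree of $\phi$. The Riemann--Hurwitz bound on a general line gives $D\leq D/2+D/m+D/2m+b$, so $D\leq3b$. Dividing by $R^d$, we obtain three identities
\[
 f=P_l^2-\mu_l\qquad(l=1,2,3),
\]
where $P_l\in K$ and $\mu_l$ is the $m$th power of a small function. Put $u_l=d\log\mu_l$ and $u_{jk}=u_j-u_k$. The space $V^\epsilon$ is spanned by the forms $\beta_l=f^a\mu_l^\epsilon P_l^{-1}(u_l-df/f)$. By (\ref{eq:indep}), $u_{13}\wedge u_{23}\neq0$.

\emph{Step 2: a quadratic relation.}
Write $df/f=\sum p_lu_l$ with $\sum p_l=1$. For $\epsilon=1/m$ we find
\[
 [\beta_1,\beta_2]\,dx\wedge dy=(\mu_1\mu_2)^\epsilon\,\frac{fp_3}{P_1P_2}\,u_{13}\wedge u_{23}.
\]
So there are non-zero small functions $c_l$ such that, with cyclic sums,
\[
 f=\sum c_1P_2P_3,\qquad df=\sum c_1P_2P_3\,u_1 .
\]
In particular the point $(P_1:P_2:P_3)$ is not small. Differentiating $f=P_1^2-\mu_1$ gives $2\,dP_1=P_1u_1+c_2P_3u_{21}+c_3P_2u_{31}$, and similarly for $P_2,P_3$. Differentiating $f=\sum c_1P_2P_3$ then yields
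\begin{equation}\label{eq:conics}
 \sum(c_2^2-c_1^2)\,u_{21}\,P_3^2+\sum\bigl(2\,dc_1+(c_1+c_2c_3)(u_{21}+u_{31})\bigr)P_2P_3=0 .
\end{equation}
We claim that, after changing the signs of the $P_l$,
\begin{equation}\label{eq:claim}
 f=-(P_1P_2+P_2P_3+P_3P_1).
\end{equation}

If the $c_l^2$ are all equal, we may assume $c_1=c_2=c_3=c$. Then (\ref{eq:conics}) reads
\[
 2\,dc/c+(1+c)(u_1+u_2+u_3-3\,df/f)=0 .
\]
Since $df/f$ is not small, $c=-1$, as claimed.

\emph{Step 3: the case of unequal $c_l^2$.}
The two components of (\ref{eq:conics}) are now independent small conics through $(P_1:P_2:P_3)$. This point is not small, so it lies on a common small line. Thus the $P_l$ are small linear forms in two of them, and $f$ and the $\mu_l$ are small binary quadratic forms. The ratio of the two variables has degree at least a fixed positive multiple of $b$.

The three forms $\mu_l$ have at most two distinct roots altogether. Otherwise, consider the cross-ratio of three roots and the ratio of the variables, over a general line. It is defined on a curve of genus $O(b_*)$. It takes the values $0,1,\infty$ at $O(b_*)$ points, because the $\mu_l$ have only $O(b_*)$ distinct zeros and poles. This contradicts the Riemann--Hurwitz bound.

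Over a finite extension of $K$, we can therefore choose variables $\tau_1,\tau_2$ in which each $\mu_l$ is a monomial. The form $f$ is non-degenerate, since the polynomial $f$ is reduced. The three distinct forms $f+\mu_l$ are squares. If the coefficient of $\tau_1^2$ or $\tau_2^2$ in $f$ were zero, only two monomials would have this property. So we may write $f=\tau_1^2+2w\tau_1\tau_2+\tau_2^2$. Up to sign, the pairs $(P_l,\mu_l)$ are three of
\[
 \bigl(\tau_2\pm\tau_1,\ 2(\pm1-w)\tau_1\tau_2\bigr),\quad
 \bigl(\tau_2+w\tau_1,\ (w^2-1)\tau_1^2\bigr),\quad
 \bigl(\tau_1+w\tau_2,\ (w^2-1)\tau_2^2\bigr).
\]
If both signs occur, then by symmetry we may take the $P_l$ to be $\tau_2+\tau_1$, $\tau_2-\tau_1$ and $-\tau_2-w\tau_1$, and (\ref{eq:claim}) holds.

Otherwise we may assume $P_1=\tau_2+w\tau_1$, $P_2=\tau_1+w\tau_2$ and $P_3=\tau_1+\tau_2$. Then $w,\tau_1,\tau_2\in K$. As $(w+1)^2=4\mu_1\mu_2/\mu_3^2$ and $m$ is odd, $w+1$ is an $m$th power. It is not constant, because $u_{13}\wedge u_{23}\neq0$.

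Suppose that $w-1$ has a simple zero along an affine curve, and let $j$ be the smaller of the orders of $\tau_1,\tau_2$ there. Since $\mu_1,\mu_2$ are $m$th powers, $m$ divides $2j+1$. But $f=(\tau_1+\tau_2)^2+2(w-1)\tau_1\tau_2$ has order $2j$ or $2j+1$, so $j=0$, which is absurd. Hence, on a general line, $w$ takes the values $-1,\infty,1$ at no more than $(2/m+1/2)\deg w+1$ points. This again contradicts the Riemann--Hurwitz bound, and (\ref{eq:claim}) is proved.

\emph{Step 4: conclusion.}
Put $X_1=(P_2+P_3)/2$, and define $X_2,X_3$ cyclically. By (\ref{eq:claim}), $\mu_1=4X_2X_3$ and $f=(X_2+X_3-X_1)^2-4X_2X_3$. As $X_1^2=\mu_2\mu_3/4\mu_1$ and $m$ is odd, $X_1$ is an $m$th power $x_1^m$, and likewise $X_2=x_2^m$ and $X_3=x_3^m$. So $f=K_m(x_1,x_2,x_3)$. The ratios of the $x_l$ are independent because $u_{13}\wedge u_{23}\neq0$.
\end{proof}

\section{Applications}\label{s:app}

\subsection*{Cogolludo-Agust\'in's curves \cite{Co,ACL}}

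Let $m\geq3$ be odd and $f=K_m(x,y,1)$. The curve $B$ is the image of the Fermat curve of degree $m$ under the squaring of the coordinates, so it is irreducible. For $m=3$ it is the sextic with nine cusps. Put $\phi_1=4(x_2x_3)^m/K_m$, and define $\phi_2,\phi_3$ cyclically. The three forms
\[
 \beta_l=\phi_l^{1/m}(1+\phi_l)^{-1/2}\,d\log\phi_l
\]
are pull-backs of holomorphic forms on a curve, and belong to $V_{1/2-1/m}$. On the line $x_l=0$ only $\beta_l$ has a non-zero restriction, so they are linearly independent. Thus $k_{2m}\geq3$, with equality when $2m\geq d_0$. Every order allowed by Theorem \ref{th:irr} therefore occurs.

\subsection*{A quotient of the preceding example}

Define $f$ by $f(x_1+x_2,x_1x_2)=K_m(x_1,x_2,1)$. It is irreducible, and its multiple plane is the quotient of the preceding one by the exchange of $x_1$ and $x_2$. This involution exchanges $\beta_1$ and $\beta_2$ and fixes $\beta_3$. So $k_{2m}=2$ for $2m\geq d_0$, and the bound $2$ in Theorem \ref{th:irr} cannot be lowered.

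\subsection*{Small orders}

The irreducible curve with nodes and cusps constructed in \cite{CL} has $k_6=4$. So neither theorem holds without a restriction on $d$.

\subsection*{Multiple planes of order $2p$ and of odd order}

Let $B$ be irreducible. By Zariski's theorem \cite{Za2}, $k_d=0$ when $d$ is a prime power. Let $p$ be a prime with $2p\geq d_0$. Whatever the degree and the singularities of $B$, formula (\ref{eq:q}) and Theorem \ref{th:irr} give
\[
 q(S_{2p})\in\{0,\ (p-1)/2,\ p-1\},
\]
unless $f=K_p(x_1,x_2,x_3)$ as in that theorem. In that case $q(S_{2p})=3(p-1)/2$.

If $n$ is odd and all its prime factors are at least $d_0$, there is no exception, and $q(S_n)\leq n-1$.

\end{document}
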